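\documentclass{scrartcl}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\defeq}{:=}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the capabilities of automata controlled by 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A valence automaton is a finite automaton with a register that holds an element
of a monoid or a group. We study for which groups such a register suffices to
accept every recursively enumerable language. We show that this is the case for
the fundamental group of every non-compact hyperbolic 3-manifold of finite
volume, and that each of these groups has a finitely generated submonoid with
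undecidable membership problem. This applies to the figure-eight knot group and
to $\SL_2(\Z[i])$, for example. As a consequence, we obtain a complete
classification for irreducible 3-manifolds bounded by tori. In particular,
rational subset membership and submonoid membership are decidable in a knot
group if and only if the knot is trivial or a torus knot.
\end{abstract}

\section{Introduction}

Many storage mechanisms of automata theory can be described by a monoid: each
transition multiplies a register by a monoid element, and a computation counts
only if the register ends up holding the identity. The resulting \emph{valence
automata} include pushdown automata and blind and partially blind counter
automata \cite{Kambites2009,MitranaStiebe2001}. A central task in this area is
to read off the power of the automata from the structure of the monoid. At the
lower end of the scale, this was achieved by Zetzsche \cite{Zetzsche2011}, who
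characterized the monoids that yield only regular languages.

The upper end is less well understood, even for groups. The question here is
which groups yield all recursively enumerable languages. It is tied to a
classical decision problem, since emptiness of valence automata over a group is
equivalent to membership in its rational subsets \cite{KSS2007}, which in turn
generalizes membership in finitely generated submonoids and subgroups.
Emptiness is decidable for direct products of a free and a free abelian group
\cite{LohreySteinberg2008} and for the solvable Baumslag--Solitar groups
\cite{CCZ2020}. In contrast, all recursively enumerable languages are obtained
from $F_2\times F_2$ \cite{MitranaStiebe2001} and from the graph group
\[ A(P_4)=\langle a,b,c,d \mid ab=ba,~bc=cb,~cd=dc\rangle \]
\cite{Zetzsche2021}. The latter also has a finitely generated submonoid with
undecidable membership problem, as shown by Lohrey and Steinberg
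\cite{LohreySteinberg2008}. Both examples rely on elements that commute with
each other.

Fundamental groups of 3-manifolds are a natural test case, because their
algorithmic theory is otherwise tame. For instance, Friedl and Wilton
\cite{FriedlWilton2016} have shown that membership in finitely generated
\emph{subgroups} is decidable in all of them. The groups of non-geometric graph
manifolds contain $A(P_4)$ \cite{NibloWise2001}. However, in the group of a
hyperbolic manifold, commutation is transitive on non-trivial elements, so that
neither of the two examples occurs as a subgroup. Gilman, Kropholler, and
Schleimer \cite{GKS2018} proved that, in the case of finite volume, these groups
nevertheless give rise to non-semilinear languages. To the best of our
knowledge, there was no hyperbolic 3-manifold of finite volume for which the
decidability of rational subset membership had been settled.

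These groups are also of interest as groups of $2\times 2$ matrices. Membership
in finitely generated submonoids of $\SL_2(\Z)$ is decidable
\cite{ChoffrutKarhumaki2005}, whereas mortality, which concerns singular
matrices, was recently shown undecidable for $2\times 2$ integer matrices
\cite{Quartz2026}. The results below place undecidability inside discrete
groups of $2\times 2$ matrices, namely in $\SL_2(\mathcal{O})$ for the ring of
integers $\mathcal{O}$ of every imaginary quadratic field.

This work makes two contributions. First, we prove that valence automata over
the group of any non-compact hyperbolic 3-manifold of finite volume accept all
recursively enumerable languages, and that this group has a fixed finitely
generated submonoid with undecidable membership problem. Second, we derive a
classification. If $G$ is the fundamental group of a compact orientable
irreducible 3-manifold whose boundary is a non-empty union of tori, then the
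following are equivalent:
\begin{itemize}
\item Valence automata over $G$ accept all recursively enumerable languages.
\item Some valence automaton over $G$ accepts a non-semilinear language.
\item Emptiness is undecidable for valence automata over $G$.
\item Some finitely generated submonoid of $G$ has an undecidable membership
problem.
\item The manifold is not Seifert fibered.
\end{itemize}
The result on valence automata also holds for a closed hyperbolic 3-manifold if
a finite cover fibers with a monodromy that has a singularity with at least
four prongs. We do not settle the remaining closed manifolds.

The idea is to store a number $n$ as the depth reached along a periodic orbit
of the suspension flow of a fibration. An automaton can move from one such
orbit to another along a level set of a cohomology class close to the fibration
class, and this multiplies $n$ by a prescribed rational number. An action on a
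tree ensures that it cannot deviate unnoticed. Three ingredients go back to
earlier work. Passing a counter from one rational subset to the next as the
exponent of a shared element, and removing states by conjugation, are ideas from
\cite{LohreySteinberg2008}, where they are carried out with commuting generators
and with free products, respectively. Our level sets are a combinatorial version
of the cross sections of Fried \cite{Fried1982}.

\section{Basic notions}

An \emph{automaton over a monoid $M$} is a finite directed graph with edges
labeled by elements of $M$, an initial state, and a set of final states. The
label of a path is the product of its edge labels. A path from the initial state
to a final state is \emph{accepting}, and the set of labels of accepting paths
is a \emph{rational subset} of $M$. A \emph{valence automaton over a group $G$}
is an automaton over $X^*\times G$ for an alphabet $X$. A path with label
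$(w,g)$ \emph{reads} $w$ and has \emph{valence} $g$. The word $w$ is
\emph{accepted} if some accepting path reads $w$ and has valence $1$. The empty
word is written $\lambda$. A language is \emph{semilinear} if its Parikh image
is. Note that a valence automaton over a subgroup of $G$ is also one over $G$.

A \emph{two-counter automaton} is a finite automaton each of whose edges may, in
addition, increment, decrement, or test for zero one of two counters with values
in $\N$. Every recursively enumerable language is accepted by such an automaton
from the counter values $(0,0)$. Moreover, there is one for which it is
undecidable, given $i$, whether it accepts $\lambda$ from the counter values
$(i,0)$ \cite{Minsky1961,HopcroftUllman1979}.

In a real tree $T$, the segment between $x$ and $y$ is denoted by $[x,y]$. A
\emph{direction at $p$} is a connected component of $T\setminus\{p\}$. We use
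two elementary facts.
\begin{itemize}
\item[(T1)] Let $x_0,\ldots,x_k$ be points, with consecutive ones distinct, such
that $x_{i-1}$ and $x_{i+1}$ lie in different directions at $x_i$ for $0<i<k$.
Then $[x_0,x_k]$ is the concatenation of the segments $[x_i,x_{i+1}]$.
\item[(T2)] If two directions, possibly at different points, intersect, then one
contains the other or their union is $T$.
\end{itemize}

A \emph{surface} is a closed oriented surface with finitely many punctures. A
\emph{pseudo-Anosov homeomorphism} $f$ of a surface $S$ preserves the
orientation and comes with a singular flat metric, a horizontal and a vertical
foliation, and a number $\Lambda>1$, such that $f$ multiplies vertical lengths
by $\Lambda$ and divides horizontal lengths by $\Lambda$. A vertical half-leaf
that issues from a singularity or a puncture is called a \emph{separatrix}. The
number of separatrices at a singularity is its number of \emph{prongs}. Let
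$\tilde{S}$ be the universal cover of $S$. The following facts are standard; see
\cite{FLP2012} for the first two and \cite{MorganShalen1991} for dual trees.
\begin{itemize}
\item[(S1)] No leaf of either foliation connects two singularities or punctures,
and every infinite half-leaf is dense in $S$.
\item[(S2)] Let $V\subseteq S$ be a finite union of vertical segments of finite
length. The horizontal segments that avoid the singularities and meet $V$
precisely in their endpoints form finitely many classes of parallel segments.
(These are the rectangles of the first return map.)
\item[(S3)] Collapsing each vertical leaf of $\tilde{S}$ to a point yields a
real tree $T$, the \emph{dual tree}. Here, the separatrices at a singularity or
at a lifted puncture together count as one leaf. Horizontal segments that avoid
the singularities are mapped injectively to $T$. The directions at the image of
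a singularity or a lifted puncture correspond to the sectors into which its
separatrices cut $\tilde{S}$. The sectors are arranged in a cycle for a
singularity and in a bi-infinite line for a lifted puncture.
\end{itemize}

We also need the following results of Thurston, Agol \cite{Agol2008,Agol2013},
and Wise \cite{Wise2021}, combined in the last part with
\cite{Haglund2008,CDW2012}. All of them are surveyed in \cite{AFW2015}.
\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item The mapping torus of a pseudo-Anosov homeomorphism is a hyperbolic
3-manifold of finite volume.
\item Every hyperbolic 3-manifold of finite volume has a finite cover of this
form. The surface has a puncture if and only if the manifold is non-compact.
\item In the fundamental group of a hyperbolic 3-manifold of finite volume,
every geometrically finite subgroup is a retract of a subgroup of finite index.
\end{enumerate}
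\end{theorem}

\section{Rational subsets from an action on a tree}

In this section, we construct rational subsets that will serve as the
instructions of a register machine. Until the end of
Section~\ref{sec:submonoids}, we fix a pseudo-Anosov homeomorphism $f$ of a
surface $S$, together with a \emph{base point} that is either a puncture or a
singularity with at least four prongs.

The fundamental group $G_0$ of the mapping torus is the group of all lifts of
powers of $f$ to $\tilde{S}$. Let $\chi:G_0\to\Z$ map the lifts of $f^n$ to $n$,
so that $\ker\chi$ is the group of deck transformations. The group $G_0$ acts on
the dual tree $T$. We choose a lift of the base point, and call the points in the
$G_0$-orbit of its image in $T$ \emph{poles}.

The \emph{angle} $\angle(d,d')$ between two directions at a pole is their
distance in the cycle or line from (S3). It is a $G_0$-invariant metric, and by
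the choice of the base point, every direction has angle at least $2$ with some
other direction. A segment of $T$ that passes through a pole in its interior
uses two directions there. The pole is a \emph{corner} of the segment if their
angle is at least $2$. A segment without corners is \emph{smooth}. The image of
a horizontal segment that avoids the singularities is smooth, since it passes
each pole by crossing a single separatrix.

\begin{lemma}\label{lemma:stabilizers}
A non-trivial element of $G_0$ fixes at most one pole. The stabilizer of a pole
$p$ is abelian. An element that fixes one direction at $p$ fixes all of them,
and these elements form an infinite cyclic group on which $\chi$ is injective.
\end{lemma}
\begin{proof}
If $g$ fixes two poles, then it preserves the flat geodesic between them in the
metric completion of $\tilde{S}$. The horizontal and the vertical length of this
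geodesic are not both zero, and $g$ multiplies them by $\Lambda^{-\chi(g)}$ and
$\Lambda^{\chi(g)}$. Hence, $g$ is a deck transformation. A non-trivial deck
transformation fixes no point of $\tilde{S}$ and at most one lifted puncture, so
$g=1$.

Since $G_0$ preserves the orientation, the stabilizer of $p$ acts on the cycle
or line of directions by shifts. A deck transformation that fixes $p$ and has
shift zero is trivial. Therefore, an element of the stabilizer is determined by
its shift and its image under $\chi$. It remains to find a non-trivial element
with shift zero. Some positive power of $f$ preserves each of the finitely many
separatrices in $S$, and a suitable lift of it fixes a given direction at $p$.
\end{proof}

A \emph{crossing} at a pole is a pair $\tau=(\tau^-,\tau^+)$ of directions at
this pole with angle $1$. Equivalently, it is a separatrix at the pole together
with a transverse orientation. For $j\in\Z$, let $V_j\subseteq\tilde{S}$ be the
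union of the initial segments of length $\Lambda^j$ of all separatrices at
poles. Then $V_j\subseteq V_{j+1}$ and $gV_j=V_{j+\chi(g)}$.

A triple $(\tau,\tau',j)$ is a \emph{link from $\tau$ to $\tau'$ of level $j$}
if there is an oriented horizontal segment that avoids the singularities, meets
$V_j$ precisely in its endpoints, starts on the separatrix of $\tau$, ends on
that of $\tau'$, and agrees with both transverse orientations. The group $G_0$
acts on links by $g(\tau,\tau',j)=(g\tau,g\tau',j+\chi(g))$. A \emph{chain} is a
non-empty sequence of links, each of which starts at the crossing where the
previous one ends. The levels in a chain may differ.

\begin{lemma}\label{lemma:links}
\begin{enumerate}
\item\label{links:finite} $G_0$ acts on the links freely and with finitely many
orbits.
\item\label{links:smooth} If there is a chain from a crossing $\tau$ at $p$ to a
crossing $\sigma$ at $q$, then $q\in\tau^+$, $p\in\sigma^-$, and $[p,q]$ is
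smooth. In particular, $p\ne q$.
\item\label{links:subdivide} For every link of level $j$, there is a chain of
links of level $j+1$ with the same start and the same end.
\item\label{links:exist} Every crossing is the start of a link.
\end{enumerate}
\end{lemma}
\begin{proof}
An element that fixes a link lies in $\ker\chi$ and fixes a direction at a pole,
so it is trivial by Lemma~\ref{lemma:stabilizers}. Every orbit contains a link
of level $0$. We apply (S2) to the image of $V_0$ in $S$. Parallel segments, with
the same orientation, lift to links in the same orbit. This proves
\ref{links:finite}.

For a single link, \ref{links:smooth} follows from (S3). Consecutive links of a
chain enter and leave their common pole through the two directions of a
crossing, which have angle $1$. Thus, (T1) yields the general case.

For \ref{links:subdivide}, we cut a horizontal segment that witnesses the link
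at its finitely many intersections with $V_{j+1}$. For \ref{links:exist}, we
choose a point in $V_0$ on the given separatrix whose horizontal half-leaf on
the given side is infinite. By (S1), this half-leaf meets $V_0$ again.
\end{proof}

Next, we choose a periodic path in $T$ that has a corner after each link, and a
homomorphism that distinguishes its first two poles.

\begin{lemma}\label{lemma:track}
There are a normal subgroup $G\le G_0$ of finite index, a number $r\ge 2$, an
element $c\in G$, poles $p_0,p_1,\ldots$, links $e_0,e_1,\ldots$, and a
homomorphism $\eta:G\to\Q$ with the following properties.
\begin{enumerate}
\item The link $e_i$ leads from a crossing at $p_i$ to a crossing at $p_{i+1}$,
and $e_{i+r}=ce_i$.
\item For $i\ge 1$, the pole $p_i$ is a corner of $[p_{i-1},p_{i+1}]$.
\item Let $a_i$ be the generator with $\chi(a_i)>0$ of the group of elements of
$G$ that fix the directions at $p_i$. Then $\chi(a_i)=\mu$ is independent of
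$i$, and we have $\eta(a_0)=\mu$ and $\eta(a_1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:links}(\ref{links:exist}), we can extend any link to an
infinite sequence in which each link leaves its first pole at an angle of at
least $2$ from the direction in which the previous link arrived. Two links of
the sequence lie in the same orbit. We repeat the part between them
periodically, which gives the first two properties for some $r\ge 1$ and
$c\in G_0$.

Let $b_0$ and $b_1$ be non-trivial elements of $G_0$ that fix the directions at
$p_0$ and $p_1$, respectively. They do not commute, because otherwise $b_1$
would fix the unique pole fixed by $b_0$. We regard $G_0$ as a torsion-free
discrete group of isometries of hyperbolic 3-space. In such a group, two
elements with a common fixed point at infinity commute. Hence, $b_0$ and $b_1$
have no such fixed point. By Klein's ping-pong argument, suitable powers of them
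freely generate a geometrically finite subgroup. According to
Theorem~\ref{thm:cited}, it is a retract of a subgroup of finite index. On the
latter, there is consequently a homomorphism to $\Z$ that is non-zero on a power
of $b_0$ and zero on a power of $b_1$.

Let $G$ be the normal core of this subgroup and let $\eta$ be the restriction of
the homomorphism. Then $\eta(a_0)\ne 0$ and $\eta(a_1)=0$. The poles form a
single $G_0$-orbit and $G$ is normal, so the $a_i$ are conjugate in $G_0$ and
have the same image $\mu$ under $\chi$. Finally, we rescale $\eta$, and we
replace $r$ and $c$ by $kr$ and $c^k$ for some $k\ge 2$ with $c^k\in G$.
\end{proof}

We keep these objects for the rest of the construction. Observe that
$a_{i+r}=ca_ic^{-1}$, and that $p_0$ and $p_1$ lie in different $G$-orbits since
$\eta(a_0)\ne\eta(a_1)$. Let $d_i^+$ be the direction at $p_i$ that contains
$p_{i+1}$ and, for $i\ge 1$, let $d_i^-$ be the one that contains $p_{i-1}$. We
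define
\[ Y_i\defeq\{g\in G \mid gp_{i+1}\in d_i^+,~p_i\in gd_{i+1}^-,
   \text{ and $[p_i,gp_{i+1}]$ is smooth}\}. \]
Then $1\in Y_i$, $\langle a_i\rangle Y_i=Y_i$, and $Y_{i+r}=cY_ic^{-1}$. The
next lemma will prevent our automata from cheating.

\begin{lemma}\label{lemma:rigid}
Let $g_0\in\langle a_0\rangle$ and $g_{m+1}\in g_mY_m$ for $0\le m<k$.
\begin{enumerate}
\item\label{rigid:shape} The segment $[p_0,g_kp_k]$ is the concatenation of the
non-degenerate smooth segments $[g_mp_m,g_{m+1}p_{m+1}]$. It leaves $g_mp_m$
through $g_md_m^+$ and enters $g_{m+1}p_{m+1}$ through $g_{m+1}d_{m+1}^-$.
\item\label{rigid:unique} If $g_kp_k=p_\ell$ for some $\ell$, then
$g_m\in\langle a_m\rangle$ for all $m\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $Y_m$, each of the segments $[g_mp_m,g_{m+1}p_{m+1}]$ is
smooth and has the stated directions at its ends. For $0<m<k$, the directions
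$g_md_m^-$ and $g_md_m^+$ have angle at least $2$. Hence, (T1) yields
\ref{rigid:shape}, and the corners of $[p_0,g_kp_k]$ are precisely
$g_1p_1,\ldots,g_{k-1}p_{k-1}$, in this order.

The same argument, with all $g_m$ equal to $1$, describes $[p_0,p_\ell]$. If the
two segments coincide, then comparing their corners and endpoints gives $k=\ell$,
$g_mp_m=p_m$, and $g_md_m^-=d_m^-$ for $1\le m\le k$. By
Lemma~\ref{lemma:stabilizers}, this means $g_m\in\langle a_m\rangle$.
\end{proof}

For $\rho\in\Q$, let $\chi_\rho\defeq\chi+(\rho-1)\eta:G\to\Q$. Thus,
$\chi_1=\chi$ on $G$, and for $m,n\in\Z$, we have
\begin{equation}\label{eq:linear}
\chi_\rho(a_0^{-n}a_1^m)=\mu(m-\rho n)
\qquad\text{and}\qquad
\chi_1(a_i^{-n}a_{i+1}^m)=\mu(m-n).
\end{equation}

\begin{lemma}\label{lemma:levels}
There is an $\varepsilon>0$ such that for each rational $\rho$ with
$|\rho-1|\le\varepsilon$ and each $0\le i<r$, there is a rational subset
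$R_{i,\rho}$ of $G$ with
\[ \{a_i^{-n}a_{i+1}^m \mid n\in\N,~m\in\Z\}\cap\ker\chi_\rho
   ~\subseteq~ R_{i,\rho} ~\subseteq~ Y_i\cap\ker\chi_\rho. \]
It is given by an automaton in which no non-empty cycle has the label $1$.
\end{lemma}
\begin{proof}
The group $G$ acts on the links freely and with finitely many orbits. For each
orbit, we choose a representative $\bar{e}$ and a chain as in
Lemma~\ref{lemma:links}(\ref{links:subdivide}), which we call the
\emph{subdivision} of $\bar{e}$. The subdivision of $g\bar{e}$ is the translate
of this chain by $g\in G$. If $\bar{e}$ has level $j$, we define the
\emph{depth} of $g\bar{e}$ as $\psi_\rho(g\bar{e})\defeq j+\chi_\rho(g)$. Then
$\psi_\rho(ge)=\psi_\rho(e)+\chi_\rho(g)$ for all links $e$ and all $g\in G$,
and $\psi_1$ is the level.

Consider the differences $\psi_\rho(e')-\psi_\rho(e)$, where $e'$ occurs in the
subdivision of $e$. They are invariant under $G$, so they are given by finitely
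many affine functions of $\rho$, each of which has the value $1$ at $\rho=1$.
Furthermore, $G$ has finitely many orbits of crossings. We can therefore choose
$\varepsilon$ such that for $|\rho-1|\le\varepsilon$:
\begin{itemize}
\item[(a)] All these differences lie in $[\frac12,\frac32]$.
\item[(b)] On the stabilizer in $G$ of each crossing, $\chi_\rho$ has the same
sign as $\chi$.
\end{itemize}

Let $e_i$ lead from $\tau$ to $\tau'$, let $h\defeq\psi_\rho(e_i)$, and let $E$
be the set of links with depth in $[h,h+2)$. We write $L\defeq\ker\chi_\rho$ and
define
\[ R_{i,\rho}\defeq\{g\in L \mid
   \text{there is a chain of links in $E$ from $\tau$ to $g\tau'$}\}. \]
Lemma~\ref{lemma:links}(\ref{links:smooth}) shows that $R_{i,\rho}\subseteq Y_i$.

Now let $g=a_i^{-n}a_{i+1}^m\in L$ with $n\in\N$, and let
$h'\defeq h+n\chi_\rho(a_i)$. By (b), we have $h'\ge h$. We start with the chain
that consists of $e_i$ alone. As long as the chain contains a link of depth less
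than $h'$, we replace this link by its subdivision. By (a), the process
terminates with a chain from $\tau$ to $\tau'$ whose depths lie in $[h',h'+2)$.
Its translate by $a_i^{-n}$ lies in $E$. Since $a_i$ fixes $\tau$ and $a_{i+1}$
fixes $\tau'$, this translate leads from $\tau$ to $g\tau'$. Hence,
$g\in R_{i,\rho}$.

It remains to construct the automaton. The group $\chi_\rho(G)$ is a finitely
generated subgroup of $\Q$, so only finitely many depths occur in $E$. Two links
in the same $G$-orbit and of the same depth lie in the same $L$-orbit. Thus, $L$
has finitely many orbits on $E$. By (b), it acts freely on the crossings. As
states, we take representatives of the finitely many $L$-orbits of crossings at
which links in $E$ start or end, with $\tau$ among them. For each link in $E$
from a state $\sigma$ to $g\sigma'$, where $\sigma'$ is a state and $g\in L$, we
include an edge from $\sigma$ to $\sigma'$ with label $g$. There is one such
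edge for each $L$-orbit in $E$.

A non-empty path from $\sigma$ to $\sigma'$ with label $g$ now exists if and
only if there is a chain in $E$ from $\sigma$ to $g\sigma'$. In particular, by
Lemma~\ref{lemma:links}(\ref{links:smooth}), no non-empty cycle has the label
$1$. Write $\tau'=g_0\sigma'$ for a state $\sigma'$ and $g_0\in L$. Then
$R_{i,\rho}\,g_0$ is the set of labels of non-empty paths from $\tau$ to
$\sigma'$. We obtain an automaton for $R_{i,\rho}$ by adding a new initial and a
new final state, which creates no further cycles.
\end{proof}

\section{Capabilities of valence automata}

In this section, we show that valence automata over $G$ accept all recursively
enumerable languages. Lemma~\ref{lemma:levels} provides only multiplications by
numbers close to $1$, so we first check that these suffice.

A \emph{scaling automaton} is a finite automaton with one integer register. Each
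edge reads a word and carries a pair $(k,\rho)\in\Z\times\Q$ with
$|\rho-1|\le\varepsilon$, where $\varepsilon$ is taken from
Lemma~\ref{lemma:levels}. The edge changes the register from $n$ to $\rho(n+k)$
and can be used only if this number is an integer. A run is accepting if it ends
in a final state. We fix an integer $D\ge 1/\varepsilon$.

\begin{lemma}\label{lemma:scaling}
For every two-counter automaton $C$, there is a scaling automaton that accepts a
word $w$ from the register value $2^iD$ if and only if $C$ accepts $w$ from
$(i,0)$. In every accepting run from such a value, each step satisfies
$n+k\ge 0$.
\end{lemma}
\begin{proof}
Let the register hold $zD$, and let $u\in\{2,3\}$. Successive multiplication by
$(j+1)/j$ for $j=D,\ldots,uD-1$ produces $uzD$. Now consider successive
multiplication by $j/(j+1)$ for $j=uD-1,\ldots,D$. Since $uD-1$ and $uD$ are
coprime, the first step is possible if and only if $u$ divides $z$. In this
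case, all steps are possible and produce $(z/u)D$. All these factors are within
$\varepsilon$ of $1$. Hence, we can multiply $z$ by $u$, and we can divide $z$
by $u$ exactly when it is divisible. We can also add constants to $z$.

We represent the counter values $(i,j)$ by $z=2^i3^j$. Increments and decrements
become multiplications and divisions. To test that $u$ does not divide $z$, we
guess $k\in\{1,\ldots,u-1\}$, subtract $k$ from $z$, divide by $u$, multiply by
$u$, and add $k$. If the division succeeds, then $z-k\ge 0$, because $z\ge 1$
and $k<u$. Thus, the register is never negative in an accepting run.
\end{proof}

Given a two-counter automaton $C$, we turn the scaling automaton from
Lemma~\ref{lemma:scaling} into a valence automaton $A_C$ over $G$. Each edge
with the pair $(k,\rho)$ is replaced by a series connection of automata that
reads the same word and whose set of valences is
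\[ Z(k,\rho)\defeq a_0^k\,R_{0,\rho}\,R_{1,1}\cdots R_{r-1,1}\,c. \]
Here, we use the automata from Lemma~\ref{lemma:levels}. From the old final
states, $A_C$ can pass to a new state with a loop of valence $a_0^{-1}$, and from
there to a second new state with a loop of valence $c^{-1}$. The latter is the
only final state. The valence of an accepting path thus has the form
\begin{equation}\label{eq:valence}
z_1\cdots z_\ell\,a_0^{-j}c^{-\ell'},\qquad
z_t\in Z(k_t,\rho_t),\quad j,\ell'\in\N,
\end{equation}
where the $(k_t,\rho_t)$ are the pairs along a path of the scaling automaton.

Write $z_t=a_0^{k_t}x_{t,0}\cdots x_{t,r-1}c$ according to the definition of
$Z(k_t,\rho_t)$. For $0\le i<r$, let $y_{(t-1)r+i}$ be the conjugate
$c^{t-1}xc^{-(t-1)}$, where $x=a_0^{k_t}x_{t,0}$ if $i=0$ and $x=x_{t,i}$
otherwise. Then
\begin{equation}\label{eq:normal}
z_1\cdots z_\ell=y_0y_1\cdots y_{\ell r-1}\,c^\ell
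\qquad\text{and}\qquad y_m\in Y_m \text{ for all $m$}.
\end{equation}

\begin{lemma}\label{lemma:simulation}
Let $n_0=2^iD$. Then $A_C$ has an accepting path that reads $w$ and has valence
$a_0^{-n_0}$ if and only if $C$ accepts $w$ from $(i,0)$.
\end{lemma}
\begin{proof}
Suppose the scaling automaton has an accepting run on $w$ with register values
$n_0,\ldots,n_\ell$, so that $n_t=\rho_t(n_{t-1}+k_t)$. By \eqref{eq:linear} and
Lemma~\ref{lemma:levels}, the set $Z(k_t,\rho_t)$ contains
\[ a_0^{k_t}\,\bigl(a_0^{-(n_{t-1}+k_t)}a_1^{n_t}\bigr)
   \bigl(a_1^{-n_t}a_2^{n_t}\bigr)\cdots
   \bigl(a_{r-1}^{-n_t}a_r^{n_t}\bigr)\,c
   ~=~a_0^{-n_{t-1}}\,c\,a_0^{n_t}. \]
The product of these elements is $a_0^{-n_0}c^\ell a_0^{n_\ell}$. The two final
loops turn it into $a_0^{-n_0}$.

Conversely, suppose an accepting path reads $w$ and its valence
\eqref{eq:valence} equals $a_0^{-n_0}$. Let
$g_m\defeq a_0^{n_0}y_0\cdots y_{m-1}$. By \eqref{eq:normal}, we have
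$g_{\ell r}c^\ell=c^{\ell'}a_0^j$. Applying both sides to $p_0$ gives
$g_{\ell r}p_{\ell r}=p_{\ell'r}$. By
Lemma~\ref{lemma:rigid}(\ref{rigid:unique}), there are integers $\nu_m$ with
$g_m=a_m^{\nu_m}$ and $\nu_0=n_0$. Hence, $y_m=a_m^{-\nu_m}a_{m+1}^{\nu_{m+1}}$.
For $m=(t-1)r$ and $1\le s<r$, conjugation by $c^{-(t-1)}$ yields
\[ x_{t,0}=a_0^{-(\nu_m+k_t)}a_1^{\nu_{m+1}},\qquad
   x_{t,s}=a_s^{-\nu_{m+s}}a_{s+1}^{\nu_{m+s+1}}. \]
The first element lies in $\ker\chi_{\rho_t}$ and the others lie in
$\ker\chi_1$. By \eqref{eq:linear}, we obtain
$\nu_{tr}=\rho_t(\nu_{(t-1)r}+k_t)$. Therefore, the integers
$\nu_0,\nu_r,\ldots,\nu_{\ell r}$ are the register values of an accepting run of
the scaling automaton on $w$. In both directions, the claim now follows from
Lemma~\ref{lemma:scaling}.
\end{proof}

\begin{theorem}\label{thm:re}
Let $f$ be a pseudo-Anosov homeomorphism of a surface with a puncture or with a
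singularity that has at least four prongs. Then valence automata over the
fundamental group of its mapping torus accept exactly the recursively enumerable
languages.
\end{theorem}
\begin{proof}
Let $C$ accept a given recursively enumerable language from $(0,0)$. We precede
$A_C$ by an edge that reads $\lambda$ and has valence $a_0^D$. By
Lemma~\ref{lemma:simulation}, the resulting automaton accepts the same language.
The converse holds because $G_0$ is finitely presented.
\end{proof}

For a closed surface, the hypothesis holds whenever the foliations are
orientable, since then every singularity has an even number of prongs. In this
case, $G_0$ is word-hyperbolic, so Theorem~\ref{thm:re} does not depend on the
presence of a subgroup $\Z^2$.

\section{Capabilities of submonoids}\label{sec:submonoids}

In this section, we show that the states of $A_C$ can be dispensed with. We
assume that the base point is a puncture, so that arbitrarily large angles
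occur. The valences of $A_C$ turn out to involve only bounded angles, which
leaves the large ones available for encoding states.

A \emph{flag} is a pair $(p,d)$ of a pole $p$ and a direction $d$ at $p$. It
determines a direction at every pole $q$, namely $d$ if $q=p$, and the direction
containing $p$ otherwise. For $g\in G$, let $\norm{g}$ be the supremum, over all
poles $q$, of the angle between the directions determined at $q$ by
$(p_0,d_0^+)$ and by $(gp_0,gd_0^+)$. Since angles form an invariant metric, we
have $\norm{g^{-1}}=\norm{g}$ and $\norm{gh}\le\norm{g}+\norm{h}$. Moreover,
$\norm{a_0}=0$.

From now on, we remove from $A_C$ all states that lie on no accepting path.

\begin{lemma}\label{lemma:bounded}
There is an $N\in\N$ such that the valence $g$ of every path in $A_C$ satisfies
$\norm{g}\le N$. No non-empty cycle in $A_C$ has valence $1$.
\end{lemma}
\begin{proof}
First, we claim that $\norm{g}$ is finite for every $g\in G$. Any two
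non-singular points of $\tilde{S}$ are joined by a path that avoids the
singularities and consists of finitely many horizontal and vertical segments.
Hence, there are points $p_0=x_0,\ldots,x_m=gp_0$ in $T$ such that each
$[x_i,x_{i+1}]$ is smooth. At every pole other than the $x_i$, the angle between
$p_0$ and $gp_0$ is at most $m$ by the triangle inequality. The finitely many
remaining poles contribute finite angles, which proves the claim.

Let $N_0$ be the maximum of the angles $\angle(d_m^-,d_m^+)$, which are periodic
in $m$. Consider a product $z_1\cdots z_\ell$ as in \eqref{eq:normal}, and let
$g\defeq y_0\cdots y_{\ell r-1}$. The product maps $(p_0,d_0^+)$ to
$(gp_{\ell r},gd_{\ell r}^+)$. By Lemma~\ref{lemma:rigid}(\ref{rigid:shape}), we
have $\norm{z_1\cdots z_\ell}\le N_0$, and the product moves $p_0$ if
$\ell\ge 1$. Taking all $y_m=1$ shows the same for $c^\ell$. Thus, by
\eqref{eq:valence}, the valence of an accepting path has norm at most $2N_0$.
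Every path can be completed to an accepting one by a prefix and a suffix from a
fixed finite set. This yields the bound $N$.

If a non-empty cycle visits a state of the scaling automaton, then its valence
is conjugate to a product $z_1\cdots z_\ell$ with $\ell\ge 1$, which moves
$p_0$. Otherwise, the cycle stays inside one of the automata from
Lemma~\ref{lemma:levels}, or its valence is a non-zero power of $a_0$ or of $c$.
In none of these cases is the valence $1$.
\end{proof}

Choose elements $\alpha,\beta\in G$ that fix $p_0$ and $p_1$, respectively, and
shift the line of directions there by more than $N+1$. Suitable powers of the
deck transformations around these lifted punctures will do. We number the states
of $A_C$ by positive integers. For a state $s$, we define
\[ u_s\defeq\alpha^s\beta,\qquad q_s\defeq u_sp_1=\alpha^sp_1,\qquad
   D_s\defeq u_sd_1^-,\qquad h_s\defeq u_s\alpha u_s^{-1}. \]
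Thus, $D_s$ is a direction at $q_s$, and $[p_0,q_s]=\alpha^s[p_0,p_1]$ is
smooth. The direction at $q_s$ that contains $p_0$ is $\alpha^sd_1^-$, and its
angle with $D_s$ exceeds $N+1$.

\begin{lemma}\label{lemma:pingpong}
Let $s,t$ be states and let $g\in G$ satisfy $\norm{g}\le N$.
\begin{enumerate}
\item\label{pp:base} We have $gp_0\notin D_s$.
\item\label{pp:wander} If $gD_t\cap D_s\ne\emptyset$, then $s=t$ and $g=1$.
\item\label{pp:mismatch} If $s\ne t$, then $h_t^{-1}h_s$ maps $T\setminus D_s$
into $D_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p_0$ and $p_1$ lie in different $G$-orbits, we have $gp_0\ne q_s$. The
angle at $q_s$ between $p_0$ and $gp_0$ is at most $N$. Therefore,
\begin{equation}\label{eq:far}
\text{the direction at $q_s$ that contains $gp_0$ has angle at least $2$ with
$D_s$.}
\end{equation}
In particular, \ref{pp:base} holds.

Suppose $gD_t$ and $D_s$ intersect. By \ref{pp:base}, the point $gp_0$ lies in
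neither of them, so by (T2), one contains the other. After possibly replacing
$g$ by $g^{-1}$ and exchanging $s$ and $t$, we may assume $gD_t\subseteq D_s$.
Then $gq_t\in D_s\cup\{q_s\}$. If $gq_t$ were in $D_s$, then \eqref{eq:far}
would make $q_s$ a corner of the smooth segment $g[p_0,q_t]$. Hence, $gq_t=q_s$
and $gD_t=D_s$. This means that $u_s^{-1}gu_t$ fixes $d_1^-$ and thus equals
$a_1^j$ for some $j\in\Z$. As $\beta$ commutes with $a_1$, we obtain
$g=\alpha^sa_1^j\alpha^{-t}$.

Assume $j\ne 0$. Then $a_1^jp_0\ne p_0$ by Lemma~\ref{lemma:stabilizers}. The
segment $[p_1,a_1^jp_0]=a_1^j[p_1,p_0]$ is smooth, so the direction at $p_0$ that
contains $a_1^jp_0$ has angle at most $1$ with $d_0^+$. Consequently, the
direction at $p_0$ that contains $gp_0=\alpha^sa_1^jp_0$ has angle at most $1$
with $\alpha^sd_0^+$, and hence angle more than $N$ with $d_0^+$. This
contradicts $\norm{g}\le N$. Thus, $j=0$ and $g=\alpha^{s-t}$, and now
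$\norm{g}\le N$ forces $s=t$. This proves \ref{pp:wander}.

The element $h_s$ fixes the pole $u_sp_0\in D_s$ and moves every direction at
this pole. The connected set $T\setminus D_s$ lies in a single one of these
directions. Therefore, both $h_s$ and $h_s^{-1}$ map $T\setminus D_s$ into
$D_s$. For $s\ne t$, we have $D_s\subseteq T\setminus D_t$ by \ref{pp:wander},
and \ref{pp:mismatch} follows.
\end{proof}

\begin{theorem}\label{thm:submonoid}
Let $f$ be a pseudo-Anosov homeomorphism of a surface with a puncture. Then the
fundamental group of its mapping torus has a finitely generated submonoid with
undecidable membership problem.
\end{theorem}
\begin{proof}
Let $C$ be a two-counter automaton that reads no input and for which acceptance
from $(i,0)$ is undecidable. Let $s_0$ be the initial and $v$ the final state of
$A_C$. We define $M$ to be the submonoid generated by the elements
$h_sgh_t^{-1}$, one for each edge from $s$ to $t$ with valence $g$. We claim
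that $h_{s_0}a_0^{-n}h_v^{-1}\in M$ if and only if $a_0^{-n}$ is the valence of
an accepting path. By Lemma~\ref{lemma:simulation}, this proves the theorem.

An accepting path clearly yields the required product of generators. Conversely,
suppose a product of generators equals $h_{s_0}a_0^{-n}h_v^{-1}$. We multiply it
by $h_{s_0}^{-1}$ on the left and by $h_v$ on the right, and cancel all factors
$h_s^{-1}h_s$ between consecutive valences and at both ends. This gives
\[ a_0^{-n}=g_0\,(h_{t_0}^{-1}h_{s_1})\,g_1\,(h_{t_1}^{-1}h_{s_2})\cdots
   (h_{t_{m-1}}^{-1}h_{s_m})\,g_m, \]
where $g_j$ is the valence of a path from $s_j$ to $t_j$, we have $t_m=v$ and
$t_{j-1}\ne s_j$, and the paths with $0<j<m$ are non-empty. If $m=0$, we have
found an accepting path.

Suppose $m\ge 1$. We apply the right-hand side to $p_0$, using
Lemmas~\ref{lemma:bounded} and~\ref{lemma:pingpong}. First,
$g_mp_0\notin D_{s_m}$. Each factor $h_{t_{j-1}}^{-1}h_{s_j}$ maps
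$T\setminus D_{s_j}$ into $D_{t_{j-1}}$. For $0<j<m$, the element $g_j$ maps
$D_{t_j}$ into $T\setminus D_{s_j}$, since otherwise it would be the trivial
valence of a non-empty cycle. Hence, $p_0=a_0^{-n}p_0$ lies in $g_0D_{t_0}$.
But then $g_0^{-1}p_0\in D_{t_0}$, which contradicts
Lemma~\ref{lemma:pingpong}(\ref{pp:base}).
\end{proof}

\section{Capabilities of 3-manifold groups}

It remains to put the results together.

\begin{theorem}\label{thm:cusped}
Let $\Gamma$ be the fundamental group of a non-compact hyperbolic 3-manifold of
finite volume, or let $\Gamma=\SL_2(\mathcal{O})$ for the ring of integers
$\mathcal{O}$ of an imaginary quadratic field. Then valence automata over
$\Gamma$ accept exactly the recursively enumerable languages, and $\Gamma$ has a
finitely generated submonoid with undecidable membership problem.
\end{theorem}
\begin{proof}
The group $\SL_2(\mathcal{O})$ has a torsion-free subgroup of finite index, and
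this subgroup is of the first kind. In either case, Theorem~\ref{thm:cited}
shows that a subgroup of finite index in $\Gamma$ is the fundamental group of
the mapping torus of a pseudo-Anosov homeomorphism of a punctured surface. In
particular, $\Gamma$ is finitely presented, so all accepted languages are
recursively enumerable. The remaining assertions follow from
Theorems~\ref{thm:re} and~\ref{thm:submonoid}.
\end{proof}

\begin{theorem}\label{thm:equivalence}
Let $W$ be a compact, connected, orientable, irreducible 3-manifold whose
boundary is a non-empty union of tori, and let $\Gamma=\pi_1(W)$. The following
conditions are equivalent:
\begin{enumerate}
\item\label{c:re} Valence automata over $\Gamma$ accept all recursively
enumerable languages.
\item\label{c:semilinear} Some valence automaton over $\Gamma$ accepts a
non-semilinear language.
\item\label{c:empty} Emptiness is undecidable for valence automata over
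$\Gamma$.
\item\label{c:monoid} Some finitely generated submonoid of $\Gamma$ has an
undecidable membership problem.
\item\label{c:seifert} $W$ is not Seifert fibered.
\end{enumerate}
In particular, the group of a knot in the 3-sphere satisfies
\ref{c:re}--\ref{c:monoid} if and only if the knot is neither trivial nor a
torus knot.
\end{theorem}
\begin{proof}
Clearly, \ref{c:re} implies \ref{c:semilinear}, and \ref{c:monoid} implies
\ref{c:empty}.

Suppose $W$ is not Seifert fibered. By geometrization (see \cite{AFW2015}), it
decomposes along incompressible tori into Seifert fibered pieces and non-compact
hyperbolic pieces of finite volume, whose groups embed into $\Gamma$. If there
is a hyperbolic piece, then \ref{c:re} and \ref{c:monoid} follow from
Theorem~\ref{thm:cusped}. Otherwise, $W$ is a non-geometric graph manifold. By
Niblo and Wise \cite{NibloWise2001}, $\Gamma$ then contains $A(P_4)$, which
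satisfies \ref{c:re} by \cite{Zetzsche2021} and \ref{c:monoid} by
\cite{LohreySteinberg2008}.

Suppose $W$ is Seifert fibered. As its boundary is non-empty, $\Gamma$ has a
subgroup $F\times\Z$ of finite index, where $F$ is a finitely generated free
group. By keeping the current coset in the state, we can turn a valence
automaton over $\Gamma$ into an equivalent one over $F\times\Z$. The accepting
paths with trivial valence in $F$ form, effectively, a context-free language
over the set of edges. Its Parikh image is effectively semilinear
\cite{Parikh1966}. Triviality of the valence in $\Z$ is a linear equation in the
numbers of edges, and the Parikh vector of the input depends linearly on these
numbers. Hence, the accepted language is effectively semilinear, and both
\ref{c:semilinear} and \ref{c:empty} fail.

Finally, the exterior of a knot satisfies the hypotheses on $W$, and it is
Seifert fibered precisely for the trivial knot and the torus knots.
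\end{proof}

\end{document}
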